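\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@subsubsection\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FK}{\mathfrak{K}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hI}{\hat{I}}
\newcommand{\hs}{{\hat s}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
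\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title[A short proof of a categorification theorem]
{A short proof of the categorification of tensor products of integrable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Zheng's theorem that a tensor
product of highest weight integrable modules over a symmetric
quantum Kac-Moody algebra has an abelian categorification whose
indecomposable projectives form the canonical basis. We start from
the categorification of the negative half of the quantum group.
Exactness of the functors, their biadjointness and the commutator
relation all follow from one observation: a certain map between free
$\C[z]$-modules of equal finite rank has finite-dimensional
cokernel.
\end{abstract}

\maketitle

\section*{Introduction}

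\subsection{}\label{intro:result}

Let $U$ be a symmetric quantum Kac-Moody algebra and let $\Lambda$
be a tensor product of highest weight integrable $U$-modules. We
reprove the theorem of Zheng \cite[0.1]{Zh08} that the following
data exist. (See Theorem \ref{thm:final}.)

\begin{enumerate}
\item
An abelian category $\CC$ with Grothendieck group $\bG(\CC)$ free
over $\Z[q,q^{-1}]$.
\item
Exact endofunctors $\FK_i^{\pm1},\FE_i^{(n)},\FF_i^{(n)}$ of $\CC$.
\item
Isomorphisms of functors lifting all the defining relations of $U$.
\item
A $U$-linear isomorphism $\bG(\CC)\otimes\Q(q)\cong\Lambda$ taking
the indecomposable projectives, with normalized grading, to the
canonical basis.
\end{enumerate}

The refinements found in \cite{Zh08} are obtained as well. The
functors $\FE_i^{(n)},\FF_i^{(n)}$ are biadjoint up to shift, the
contravariant form counts homomorphisms between projectives, the bar
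involution comes from a duality, and the canonical basis has the
positivity properties of Corollary \ref{cor:positive}. Our category
is defined by generators and relations. We do not use the
micro-local sheaves of \cite{Zh08}, and we make no assertion about
them.

\subsection{}

Two kinds of proof are known. The geometric one \cite{Zh08} uses
localized derived categories of sheaves and Fourier-Deligne
transforms; it was developed further in \cite{Li14,FLX23,FL23}. The
algebraic one is due to Webster \cite{We17,We15} (see also
\cite[Theorem 2.12]{BW16}). It constructs an action of the Kac-Moody
2-category on modules over tensor product algebras, and builds on
\cite{VV11,Ro12} for the canonical basis. For a single factor, Kang
and Kashiwara \cite{KK12} obtained the functor isomorphisms from a
short exact sequence, and Kashiwara \cite{Ka12} then proved
biadjointness. Vera \cite{Ve20} adapted the method of \cite{KK12} to
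quotients by an idempotent; see also \cite{Mu25}. Positivity alone
can be deduced from the case of one factor by enlarging the quiver
\cite{FL25} (compare \cite{Li14,FH26}), but this gives neither
adjunctions nor spaces of morphisms.

We borrow a good deal from these papers. The algebras in
\ref{sec:abel} are Webster's, written as subquotients of the quiver
Hecke algebras of an enlarged quiver (compare \cite{Yo22}). The
sequence in Proposition \ref{prop:ses} is that of \cite{KK12}, in
the form given in \cite{Ve20}. Recognizing the tensor product
through its contravariant form is Zheng's idea, and recognizing a
canonical basis up to sign through its norms is due to Kashiwara and
Lusztig. What we believe to be new is the way of proving and using
the exact sequence.

\subsection{}

The functor $\FF_i$ is the cokernel of a natural map
$r:\C[z]\circ M\to M\circ\C[z]$ between two induced modules (we omit
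grading shifts here). In \cite{KK12} the map $r$ is shown to be
injective by constructing a map in the other direction and computing
the composite. The commutator relation needs a further computation
of leading terms, and the second adjunction occupies the paper
\cite{Ka12}.

None of these computations is necessary. The source and the target
of $r$ are free $\C[z]$-modules of the same finite rank, and the
cokernel is finite-dimensional. So \emph{$r$ becomes bijective when
$z$ is inverted}. This has three consequences.

First, $r$ is injective, and hence $\FF_i$ is exact. Second,
$\FF_iM$ is also the \emph{kernel} of the map obtained on replacing
$\C[z]$ by $\C[z,z^{-1}]/\C[z]$, and this is the second adjunction.
Third, $\FE_i\FF_iM$ and $\FF_i\FE_iM$ are the quotients of a single
$\C[z]$-module by two copies of $M[z]$ of finite codimension. Each
copy splits off naturally: invert $z$, then discard its negative
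powers. This is the commutator relation.

From the theory of quiver Hecke algebras we quote only the basis
theorem and the categorification of $U^-$ with its canonical basis
(Theorem \ref{thm:half}). The latter is the one place where geometry
enters, and it involves no $E_i$, no highest weight and no tensor
product. We use no result on cyclotomic quotients, tensor product
algebras or 2-representations.

\subsection{}

Section \ref{sec:pre} states the quoted results and some elementary
facts on induction. Section \ref{sec:fun} constructs a category
$\FM$ and proves the functor isomorphisms; the heart of the paper is
\ref{sec:ses}--\ref{sec:iso}. In Section \ref{sec:rep} we find
$\Lambda$ and its canonical basis among the projectives of $\FM$,
and obtain $\CC$ as a quotient category.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum groups}

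\subsubsection{}

Let $(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix,
with $I$ finite. Put $\CA=\Z[q,q^{-1}]$,
$[n]=(q^n-q^{-n})/(q-q^{-1})$ and $X^{(n)}=X^n/[n]!$. The
$\Q(q)$-algebra $U$ has generators $E_i,F_i$ and commuting
invertible generators $K_i$, subject to
\begin{gather*}
  K_iE_j=q^{a_{ij}}E_jK_i,\quad K_iF_j=q^{-a_{ij}}F_jK_i,\quad
  E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\\
  \sum_{m=0}^{1-a_{ij}}(-1)^mX_i^{(m)}X_jX_i^{(1-a_{ij}-m)}=0
  \qquad(i\ne j,\ X=E,F).
\end{gather*}
It acts on tensor products through
$$\Delta K_i=K_i\otimes K_i,\quad
  \Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
  \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The bar involution fixes $E_i,F_i$ and inverts $q,K_i$. A symmetric
bilinear form on a $U$-module is \emph{contravariant} if
$$(K_iu,u')=(u,K_iu'),\qquad(F_iu,u')=(u,qK_i^{-1}E_iu').$$
It then also satisfies $(E_iu,u')=(u,qK_iF_iu')$.

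\subsubsection{}

Fix $\omega^1,\dots,\omega^t\in\N[I]$. Let $\Lambda(\omega^s)$ be
the simple module generated by a vector $\eta_s$ with $E_i\eta_s=0$
and $K_i\eta_s=q^{\omega^s_i}\eta_s$. It has a unique contravariant
form with $(\eta_s,\eta_s)=1$. The product of these forms is a
contravariant form on
$$\Lambda^s:=\Lambda(\omega^1)\otimes\dots\otimes\Lambda(\omega^s),\qquad0\le s\le t.$$
Here $\Lambda^0=\Q(q)$ is the trivial module, and $\Lambda=\Lambda^t$.

\subsubsection{Canonical bases}\label{pre:cb}

Let $U^-_\CA$ be the $\CA$-algebra generated by the $F_i^{(n)}$, and
let $\bB$ be its canonical basis. Each $c\in\bB$ is bar-invariant and
homogeneous of some degree $|c|$ in the $F_i$. The vectors $c\eta_s$
with $c\in\bB_s:=\{c\in\bB\mid c\eta_s\ne0\}$ form a basis of
$\Lambda(\omega^s)$, and
$(c\eta_s,c'\eta_s)\in\delta_{cc'}+q^{-1}\Z[q^{-1}]$
\cite[14.4.11, 19.3.3]{Lu93}.

The canonical basis $\CB^s$ of $\Lambda^s$ is defined recursively
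from $\CB^0=\{1\}$; see \cite[27.3]{Lu93} and, outside finite type,
\cite[Theorems 2.7, 2.9]{BW16}. There are $\Q$-linear involutions
$\Psi$ of the $\Lambda^s$ with $\Psi(1)=1$,
$\Psi(xu)=\bar x\Psi(u)$ for $x\in U$, and
$\Psi(u\otimes\eta_s)=\Psi(u)\otimes\eta_s$. For $b\in\CB^{s-1}$ and
$c\in\bB_s$ there is a unique $\Psi$-fixed vector
$$b\diamond c\ \in\ b\otimes c\eta_s+\sum_{b',\,|c'|<|c|}q^{-1}\Z[q^{-1}]\,b'\otimes c'\eta_s,$$
and these vectors form $\CB^s$. By induction on $s$,
\begin{equation}\label{eq:ortho}
  (b,b')\in\delta_{bb'}+q^{-1}\Z[q^{-1}]\qquad(b,b'\in\CB^s).
\end{equation}
The formula for $\Delta$ shows that
$c(b\otimes\eta_s)-b\otimes c\eta_s$ is an $\CA$-combination of
vectors $b'\otimes c'\eta_s$ with $|c'|<|c|$
\cite[proof of Lemma 2.2]{BW16}. Hence
\begin{equation}\label{eq:tri}
  c(b\otimes\eta_s)\ \in\ b\diamond c+\sum_{b',\,|c'|<|c|}\CA\,(b'\diamond c').
\end{equation}
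The coefficients in \eqref{eq:tri} are bar-invariant, since $\Psi$
fixes the left side.

\subsection{Quiver Hecke algebras}

\subsubsection{Gradings}

Algebras and modules are $\Z$-graded over $\C$. Put $(qM)_d=M_{d+1}$
and $\dim_qM=\sum_d(\dim M_d)q^{-d}$. For $a\in\N[q,q^{-1}]$, the
corresponding direct sum of shifts of $M$ is written $aM$. We write
$\Hom$ for maps of degree zero and
$\Hom^\bullet(M,N)=\bigoplus_d\Hom(M,q^dN)$. Functors are
$\C$-linear, and all functors and natural transformations commute
with $q$.

\begin{rem}
In \cite{Zh08} the same shift acts by $q^{-1}$, so the functor
$\FK_i$ there corresponds to our $\FK_i^{-1}$. The two conventions
are exchanged by the bar involution and $\Psi$.
\end{rem}

\subsubsection{}

Let $(a_{jk})_{j,k\in J}$ be any symmetric generalized Cartan matrix
with $J$ finite. For $\nu,\nu'\in\Z[J]$ put
$\nu\cdot\nu'=\sum a_{jk}\nu_j\nu'_k$ and
$$\lambda_j(\nu):=-j\cdot\nu.$$
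Choose a total order on $J$. Put $Q_{jj}=0$, and
$Q_{jk}(u,v)=Q_{kj}(v,u)=(u-v)^{-a_{jk}}$ for $j<k$.

Let $\nu\in\N[J]$ and $n=|\nu|:=\sum_j\nu_j$. The algebra $R(\nu)$
of \cite{KL09,KL11,Ro08} is generated by commuting elements
$x_1,\dots,x_n$, by $\tau_1,\dots,\tau_{n-1}$, and by orthogonal
idempotents $e(w)$ of sum $1$, one for each word $w=w_1\cdots w_n$
in $J$ with $\sum_kw_k=\nu$. With $s_k=(k,k+1)$, the other relations
are
\begin{align*}
  &x_ke(w)=e(w)x_k,\qquad\tau_ke(w)=e(s_kw)\tau_k,\qquad
   \tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
  &\tau_k^2e(w)=Q_{w_kw_{k+1}}(x_k,x_{k+1})e(w),\\
  &(\tau_kx_l-x_{s_k(l)}\tau_k)e(w)=\delta_{w_kw_{k+1}}(\delta_{l,k+1}-\delta_{lk})e(w),\\
  &(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(w)\\
  &\qquad=\delta_{w_kw_{k+2}}
   \frac{Q_{w_kw_{k+1}}(x_k,x_{k+1})-Q_{w_kw_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(w).
\end{align*}
The degrees of $e(w)$, $x_k$ and $\tau_ke(w)$ are $0$, $2$ and
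$-a_{w_kw_{k+1}}$. For $j\in J$ we write $R(j)=\C[z]$.

The \emph{basis theorem} \cite[Theorem 2.5]{KL09},
\cite[Theorem 3.7]{Ro08} says that, for any choice of reduced
expressions of the permutations $\sigma\in S_n$, the elements
$\tau_\sigma x_1^{m_1}\cdots x_n^{m_n}e(w)$ form a basis of
$R(\nu)$. By the relations, a product of generators with $d$ factors
$\tau$ involves only those $\sigma$ of length at most $d$.

\subsubsection{}

Concatenation gives a non-unital embedding
$R(\nu)\otimes R(\nu')\to R(\nu+\nu')$. The module induced from
$M\otimes M'$ is denoted by $M\circ M'$. For a finitely generated
projective $P$, let $DP=\Hom^\bullet(P,R(\nu))$, made into a left
module by the anti-involution fixing the generators. Then
$Dq=q^{-1}D$. We call $P$ \emph{self dual} if $DP\cong P$.

\begin{thm}[\cite{KL09,KL11,VV11,Ro12}]\label{thm:half}
Consider the finitely generated projective modules over the $R(\nu)$.
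\begin{enumerate}
\item
Each is uniquely a direct sum of shifts of self dual
indecomposables. Two self dual indecomposables satisfy
$\dim_q\Hom^\bullet(P,P')\in\delta_{[P],[P']}+q^{-1}\N[[q^{-1}]]$.
\item
For $J=I$, their Grothendieck group, with the product
$[P'][P]=[P\circ P']$, is isomorphic to $U^-_\CA$ by
$[R(i)]\mapsto F_i$. The self dual indecomposables correspond to the
elements of $\bB$.
\end{enumerate}
\end{thm}

The order of the product is a matter of convention, as $\bB$ is
stable under the anti-automorphism fixing the $F_i$
\cite[14.4.3]{Lu93}.

\subsection{Induction by one letter}

\subsubsection{}

Let $e(*i)$ and $e(i*)$ be the sums of the $e(w)$ over the words
ending and beginning with $i$, respectively. For an $R(\nu)$-module
$M$, let $\Res_iM$ be the $R(\nu-i)$-module $e(*i)M$; it is zero if
$\nu_i=0$. A \emph{word of $M$} is a word $w$ with $e(w)M\ne0$.

Let $L$ be a module over $R(j)=\C[z]$, and put $n=|\nu|$,
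$\lambda=\lambda_j(\nu)$. The basis theorem gives
\begin{equation}\label{eq:pbw}
  M\circ L=\bigoplus_{k=1}^{n+1}\tau_k\cdots\tau_n(M\otimes L),\qquad
  L\circ M=\bigoplus_{k=0}^{n}\tau_k\cdots\tau_1(L\otimes M),
\end{equation}
each summand being a copy of $M\otimes L$. So both modules depend
exactly on $M$ and on $L$, and their words are obtained by inserting
$j$ in words of $M$. We let $z$ act on them through its action on
$L$. This action commutes with $R(\nu+j)$.

The next lemma is a special case of the Mackey filtration
\cite[Proposition 2.18]{KL09} and of the comparison of induction
with coinduction \cite[Theorem 2.2]{LV11}. We include the proof
because we need the maps.

\begin{lem}\label{lem:mackey}
The following hold naturally in $M$, $L$ and the $R(\nu+j)$-module $N$.
\begin{enumerate}
\item
There is an exact sequence
$$0\to\delta_{ij}\,M\otimes L\to\Res_i(M\circ L)\to q^{a_{ij}}(\Res_iM)\circ L\to0,$$
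in which $\tau_n(m\otimes l)\mapsto m\otimes l$ for $m\in\Res_iM$.
\item
There is an exact sequence
$$0\to L\circ\Res_iM\to\Res_i(L\circ M)\to\delta_{ij}\,q^{-\lambda}M\otimes L\to0,$$
whose first map is $l\otimes m\mapsto l\otimes m$.
\item
$\Hom(N,L\circ M)\cong\Hom_{R(\nu)\otimes R(j)}(e(*j)N,\,q^{-\lambda}M\otimes L)$.
\item
If $e(j*)M=0$, then $l\otimes m\mapsto\tau_1\cdots\tau_n(m\otimes l)$
is an isomorphism of $R(j)\otimes R(\nu)$-modules
$q^{-\lambda}L\otimes M\to e(j*)(M\circ L)$.
\item
If $e(j*)N=0$, then $\Hom(N,M\circ L)=0$.
\end{enumerate}
\end{lem}

(1) The summand $k=n+1$ of $M\circ L$ gives the submodule. The map
$m\otimes l\mapsto\tau_n(m\otimes l)$ commutes with $R(\nu-i)$, and
$x_n\tau_n(m\otimes l)\equiv\tau_n(m\otimes zl)$ modulo the
submodule. It therefore induces a homomorphism from
$q^{a_{ij}}(\Res_iM)\circ L$ to the quotient, which is bijective by
\eqref{eq:pbw}.

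(2) The summands $k<n$ of $L\circ M$ give the submodule. The summand
$k=n$ contributes only when $i=j$. Let $\pi$ be the projection onto
it, so that $\pi(\tau_n\cdots\tau_1(l\otimes m))=m\otimes l$. If $a$
is a product of generators with fewer than $n$ factors $\tau$, then
$\pi(a(l\otimes m))=0$. Moving a generator of $R(\nu)\otimes R(j)$
through $\tau_n\cdots\tau_1$ creates only error terms of this kind.
So $\pi:e(*j)(L\circ M)\to q^{-\lambda}M\otimes L$ is
$R(\nu)\otimes R(j)$-linear.

(3) The right side is $\Hom(N,C)$, where
$$C=\Hom^\bullet_{R(\nu)\otimes R(j)}\big(e(*j)R(\nu+j),\,q^{-\lambda}M\otimes L\big).$$
We claim that the homomorphism $L\circ M\to C$,
$u\mapsto(a\mapsto\pi(au))$, is bijective. The
$R(\nu)\otimes R(j)$-module $e(*j)R(\nu+j)$ is free on the elements
$e(*j)\tau_n\cdots\tau_{k+1}$, $0\le k\le n$. Moreover
$\pi(\tau_n\cdots\tau_{k+1}\cdot\tau_{k'}\cdots\tau_1(l\otimes m))$
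is $0$ for $k'<k$ and is $m\otimes l$ for $k'=k$. Thus the
homomorphism is unitriangular.

The same arguments apply with words read from right to left. Then
(2) gives (4), and (3) gives (5).

\subsection{Cancellation}

\begin{lem}\label{lem:cancel}
Let $G,G'$ be right exact functors between the categories of
finite-dimensional modules over two finite-dimensional algebras.
Then $G\cong G'$ in each of the following cases.
\begin{enumerate}
\item
$aG\cong aG'$ for some nonzero $a\in\N[q,q^{-1}]$.
\item
The two algebras are equal, and $G\oplus H\cong G'\oplus H$ for
$H=\bigoplus_{m\ge0}q^{d-2m}\Id$ and some $d\in\Z$.
\end{enumerate}
\end{lem}

Each of these functors is the tensor product with a graded bimodule,
namely its value on the regular module. These bimodules are direct
sums of finite-dimensional indecomposables, whose endomorphism rings
are local. By the Krull-Schmidt-Azumaya theorem the multiplicities
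of the indecomposables are well defined. In (1), we cancel $a$ in
the free $\CA$-module on the indecomposables up to shift. In (2), a
given indecomposable occurs only finitely often in $H$, for reasons
of degree, so we may subtract its multiplicity.

\section{Categories and functors from quiver Hecke algebras}\label{sec:fun}

\subsection{The category $\FM$}

\subsubsection{}

Add one vertex for each tensor factor: put
$\hI=I\sqcup\{\hat1,\dots,\hat t\}$ and
$$a_{i\hs}=a_{\hs i}=-\omega^s_i\quad(i\in I),\qquad a_{\hat r\hs}=2\delta_{rs}.$$
From now on $J=\hI$, the letter $i$ denotes an element of $I$, and
we consider only those $\nu\in\N[\hI]$ with all $\nu_\hs\le1$. As no
word contains $\hs$ twice, the element
$$y_s=\sum_{w,\,k:\ w_k=\hs}x_ke(w)$$
is central in $R(\nu)$. Define
$$T(\nu):=R(\nu)\big/\big\langle\,e(i*)\ (i\in I),\ \ y_1,\dots,y_t\,\big\rangle.$$
In particular $T(0)=\C$. Let $\FM_\nu$ be the category of
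finite-dimensional $T(\nu)$-modules, and let
$\FM=\bigoplus_\nu\FM_\nu$.

\begin{lem}\label{lem:finite}
The algebra $T(\nu)$ is finite-dimensional.
\end{lem}

This is the usual nilpotency argument (compare \cite{LV11,KK12}),
phrased with the intertwiners of \cite{KKK18}. By the basis theorem
it is enough to show that every $x_k$ is nilpotent in $T(\nu)$. We
have $x_1=0$. Suppose $x_k^N=0$. Define $\varphi$ by
$\varphi e(w)=((x_{k+1}-x_k)\tau_k-1)e(w)$ if $w_k=w_{k+1}$, and
$\varphi e(w)=\tau_ke(w)$ otherwise. The relations give
$\varphi x_k=x_{k+1}\varphi$ and
$\varphi^2e(w)=\pm(x_{k+1}-x_k)^me(w)$, with $m=0$ in the first case
and $m=-a_{w_kw_{k+1}}$ in the second. Hence
$$0=\varphi x_k^N\varphi\,e(w)=\pm x_{k+1}^N(x_{k+1}-x_k)^me(w).$$
As $x_k$ is nilpotent and commutes with $x_{k+1}$, each
$x_{k+1}e(w)$ is nilpotent.

\subsection{The functors $\FK_i,\FE_i^{(n)},\FF_i^{(n)}$}

\subsubsection{}\label{fun:F}

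For a finitely generated projective $R(\beta)$-module $P$, define
$$\FF_P:\FM_\nu\to\FM_{\nu+\beta},\qquad
  M\mapsto T(\nu+\beta)\otimes_{R(\nu+\beta)}(M\circ P).$$
Appending letters on the right carries the ideal defining $T(\nu)$
into the ideal defining $T(\nu+\beta)$. Therefore
\begin{equation}\label{eq:monoidal}
  \FF_{P'}\FF_P\cong\FF_{P\circ P'}.
\end{equation}
The functor $\FF_P$ has an exact right adjoint: restrict to
$R(\nu)\otimes R(\beta)$ and apply $\Hom^\bullet_{R(\beta)}(P,-)$.
So $\FF_P$ preserves projectives. For $j\in\hI$, the functor
$\FF_j:=\FF_{R(j)}$ is induction along $T(\nu)\to T(\nu+j)$, and its
right adjoint is $\Res_j$.

\subsubsection{}\label{fun:KEF}

Let $\FF_i^{(n)}$ be the functor $\FF_P$ for the projective $P$ of
class $F_i^{(n)}\in\bB$, and let $\Res_i^{(n)}$ be its right
adjoint. Let $\FK_i$ act on $\FM_\nu$ as $q^{\lambda_i(\nu)}$, and
put
$$\FE_i^{(n)}:=q^{-n^2}\FK_i^n\Res_i^{(n)},\qquad
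  \FE_i:=\FE_i^{(1)}=q^{-1}\FK_i\Res_i.$$

To keep track of shifts, let $S$ act on $\FM_\nu$ as
$q^{\nu\cdot\nu/2}$. Every functor $G:\FM_{\nu+ni}\to\FM_\nu$
satisfies $SGS^{-1}=q^{-n^2}\FK_i^nG$. In particular
$\FE_i^{(n)}=S\Res_i^{(n)}S^{-1}$. By Theorem \ref{thm:half} and
\eqref{eq:monoidal} we have $\FF_i^n\cong[n]!\,\FF_i^{(n)}$. Taking
right adjoints and conjugating by $S$ gives
$\FE_i^n\cong[n]!\,\FE_i^{(n)}$.

\subsection{Two alternative descriptions of $\FF_i$}\label{sec:ses}

\subsubsection{}

Let $M\in\FM_\nu$, $n=|\nu|$ and $\lambda=\lambda_i(\nu)$. Since
$e(i*)M=0$, Lemma \ref{lem:mackey}(4) provides, for every module $L$
over $R(i)=\C[z]$, a homomorphism
\begin{equation}\label{eq:r}
  r:q^{-\lambda}L\circ M\to M\circ L,\qquad
  l\otimes m\mapsto\tau_1\cdots\tau_n(m\otimes l).
\end{equation}
It is natural in $M$ and $L$, and hence $\C[z]$-linear. Its image is
the submodule generated by $e(i*)(M\circ L)$. Put
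$L^\vee=\C[z,z^{-1}]/\C[z]$.

\begin{prop}\label{prop:ses}
There are exact sequences, natural in $M\in\FM_\nu$,
\begin{gather*}
  0\to q^{-\lambda}\C[z]\circ M\xrightarrow{\ r\ }M\circ\C[z]\to\FF_iM\to0,\\
  0\to\FF_iM\to q^{-\lambda}L^\vee\circ M\xrightarrow{\ r\ }M\circ L^\vee\to0.
\end{gather*}
The functors $\FE_i^{(n)}$ and $\FF_i^{(n)}$ are exact.
\end{prop}

Take $L=\C[z]$. No word of $M\circ L$ begins with a letter of
$I\setminus\{i\}$. The central elements $y_s$ kill $M\otimes L$, and
so they kill $M\circ L$. Thus $\FF_iM$ is the quotient of $M\circ L$
by the submodule generated by $e(i*)(M\circ L)$. In other words, it
is the cokernel of $r$.

By Lemma \ref{lem:finite} this cokernel is finite-dimensional. Being
graded, it is killed by a power of $z$. So $r$ is surjective after
inverting $z$. By \eqref{eq:pbw}, its source and target are both free
over $\C[z]$ of rank $(|\nu|+1)\dim M$. Hence $r$ is bijective after
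inverting $z$, and is itself injective. This gives the first
sequence, and shows that $r$ is bijective for $L=\C[z,z^{-1}]$.

Now apply the snake lemma to the maps $r$ for the three terms of
$$0\to\C[z]\to\C[z,z^{-1}]\to L^\vee\to0.$$
The middle map is bijective, and the second sequence follows.

The first sequence presents $\FF_i$ as the cokernel of an injective
map between exact functors, so $\FF_i$ is exact. So is
$\FF_i^{(n)}$, which is a summand of a shift of $\FF_i^n$. The
functor $\FE_i^{(n)}$ is exact by \ref{fun:F}.

\subsection{Functor isomorphisms}\label{sec:iso}

\begin{prop}\label{prop:adjoint}
The functor $\FF_i^{(n)}$ has left adjoint
$q^{-n^2}\FK_i^n\FE_i^{(n)}$ and right adjoint
$q^{n^2}\FK_i^{-n}\FE_i^{(n)}$. Equivalently, $\FE_i^{(n)}$ has
right adjoint $q^{n^2}\FK_i^n\FF_i^{(n)}$ and left adjoint
$q^{-n^2}\FK_i^{-n}\FF_i^{(n)}$. Both functors preserve projectives.
\end{prop}

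The right adjoint of $\FF_i^{(n)}$ is given by the definition of
$\FE_i^{(n)}$. Let $M\in\FM_\nu$, $N\in\FM_{\nu+i}$ and
$\lambda=\lambda_i(\nu)$. The second sequence of Proposition
\ref{prop:ses} and parts (5) and (3) of Lemma \ref{lem:mackey} give
\begin{align*}
  \Hom(N,\FF_iM)&\cong\Hom(N,q^{-\lambda}L^\vee\circ M)\\
  &\cong\Hom_{R(\nu)\otimes\C[z]}(e(*i)N,\,q^{-2\lambda}M\otimes L^\vee)\\
  &\cong\Hom(\Res_iN,\,q^{2-2\lambda}M).
\end{align*}
The last map takes the coefficient of $z^{-1}$. Its inverse sends
$g$ to $u\mapsto\sum_{m\ge0}g(z^mu)\otimes z^{-m-1}$, where $z$ acts
on $e(*i)N$ as $x_{|\nu|+1}$. So the left adjoint of $\FF_i$ is
$q^{2\lambda-2}\Res_i=S\FE_iS^{-1}$.

A summand of a functor having a left adjoint has one too. Let $G$ be
the left adjoint of $\FF_i^{(n)}$. By \ref{fun:KEF},
$[n]!\,G\cong S\FE_i^nS^{-1}\cong[n]!\,S\FE_i^{(n)}S^{-1}$, and
Lemma \ref{lem:cancel}(1) gives $G\cong q^{-n^2}\FK_i^n\FE_i^{(n)}$.
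Finally, a functor with an exact right adjoint preserves
projectives.

\begin{thm}\label{thm:kef}
For $i,j\in I$ the endofunctors of $\FM$ satisfy the following.
\begin{enumerate}
\setlength{\itemsep}{.6ex}
\item $\FK_i\FK_j=\FK_j\FK_i$.
\item $\FK_i\FE_j^{(n)}=q^{na_{ij}}\FE_j^{(n)}\FK_i$.
\item $\FK_i\FF_j^{(n)}=q^{-na_{ij}}\FF_j^{(n)}\FK_i$.
\item $\FE_i^{(n-1)}\FE_i\cong[n]\,\FE_i^{(n)}$.
\item $\FF_i^{(n-1)}\FF_i\cong[n]\,\FF_i^{(n)}$.
\item On $\FM_\nu$, with $\lambda=\lambda_i(\nu)$,
$$\FE_i\FF_i\cong\FF_i\FE_i\oplus[\lambda]\Id\ \ (\lambda\ge0),\qquad
  \FE_i\FF_i\oplus[-\lambda]\Id\cong\FF_i\FE_i\ \ (\lambda\le0).$$
\item $\FE_i\FF_j\cong\FF_j\FE_i$ for $i\ne j$.
\item
$\bigoplus_{m\text{ odd}}\FE_i^{(m)}\FE_j\FE_i^{(1-a_{ij}-m)}\cong
 \bigoplus_{m\text{ even}}\FE_i^{(m)}\FE_j\FE_i^{(1-a_{ij}-m)}$ for $i\ne j$.
\item
$\bigoplus_{m\text{ odd}}\FF_i^{(m)}\FF_j\FF_i^{(1-a_{ij}-m)}\cong
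 \bigoplus_{m\text{ even}}\FF_i^{(m)}\FF_j\FF_i^{(1-a_{ij}-m)}$ for $i\ne j$.
\end{enumerate}
In \textup{(8)} and \textup{(9)} the sums are over $0\le m\le1-a_{ij}$.
\end{thm}

Parts (1)--(3) hold because
$\lambda_i(\nu+nj)=\lambda_i(\nu)-na_{ij}$. By \eqref{eq:monoidal},
the two sides of (5) or of (9) are $\FF_P$ and $\FF_{P'}$ for
projectives $P,P'$ with the same class in $U^-_\CA$. So $P\cong P'$
by Theorem \ref{thm:half}. The same argument gives (5) with the
factors reversed. Taking right adjoints and conjugating by $S$, we
obtain (4) and (8).

\subsubsection{Proof of (6) and (7)}\label{proof:67}

Let $M\in\FM_\nu$, $n=|\nu|$, $\lambda=\lambda_j(\nu)$ and
$L=R(j)=\C[z]$. Write $M[z]=M\otimes\C[z]$. By Proposition
\ref{prop:ses}, the map $r$ embeds
$$Y:=\Res_i(q^{-\lambda}L\circ M)\quad\text{in}\quad X:=\Res_i(M\circ L),
  \qquad X/Y=\Res_i\FF_jM.$$
Parts (1) and (2) of Lemma \ref{lem:mackey} give submodules
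$X_0\subset X$ and $Y_0\subset Y$ with
\begin{align*}
  X_0&=\delta_{ij}\,M[z],&X/X_0&=q^{a_{ij}}(\Res_iM)\circ L,\\
  Y_0&=q^{-\lambda}L\circ\Res_iM,&Y/Y_0&=\delta_{ij}\,q^{-2\lambda}M[z].
\end{align*}
For $m\in\Res_iM$, the composite $Y_0\to X\to X/X_0$ sends
$$l\otimes m\ \mapsto\ \tau_1\cdots\tau_{n-1}\tau_n(m\otimes l)\ \mapsto\
  \tau_1\cdots\tau_{n-1}(m\otimes l).$$
So it is a shift of the map \eqref{eq:r} for the module $\Res_iM$.
By Proposition \ref{prop:ses} it is injective, with cokernel
$q^{a_{ij}}\FF_j\Res_iM$. The module $Z:=X/Y_0$ therefore lies in
two exact sequences
\begin{gather*}
  0\to\delta_{ij}\,M[z]\to Z\to q^{a_{ij}}\FF_j\Res_iM\to0,\\
  0\to\delta_{ij}\,q^{-2\lambda}M[z]\to Z\to\Res_i\FF_jM\to0.
\end{gather*}
They are $\C[z]$-linear and natural in $M$. After the shift
$q^{-1}\FK_i$, their last terms become $\FF_j\FE_iM$ and
$\FE_i\FF_jM$, by (3). This proves (7).

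Now let $i=j$. The last terms are finite-dimensional, so both
injections become bijective when $z$ is inverted. The first one thus
has the retraction
$$Z\to Z[z^{-1}]\cong M[z,z^{-1}]\to M[z],$$
where the last map discards the negative powers of $z$. This
retraction is not $\C[z]$-linear in general, but it is
$R(\nu)$-linear, of degree zero, and natural in $M$. The second
sequence splits in the same way. Since
$M[z]=\bigoplus_{m\ge0}q^{-2m}M$, the two decompositions of
$q^{\lambda-1}Z$ give
$$\FE_i\FF_i\oplus\bigoplus_{m\ge0}q^{-\lambda-1-2m}\Id\ \cong\
  \FF_i\FE_i\oplus\bigoplus_{m\ge0}q^{\lambda-1-2m}\Id.$$
Cancel $\bigoplus_{m\ge0}q^{-|\lambda|-1-2m}\Id$ by Lemma
\ref{lem:cancel}(2). What remains is (6).

\subsection{Duality and the bifunctor Hom}

\subsubsection{}

Let $V_\CA$ be the Grothendieck group of the projectives in $\FM$,
and put $V=V_\CA\otimes_\CA\Q(q)$. Proposition \ref{prop:adjoint}
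and Theorem \ref{thm:kef} make $V$ a $U$-module. If $P$ has class
$x\in U^-_\CA$, then $\FF_P$ acts on $V$ as $x$, by
\eqref{eq:monoidal}.

The anti-involution of $R(\nu)$ descends to $T(\nu)$. So
$DP=\Hom^\bullet(P,T(\nu))$ is a duality on the projectives of
$\FM$. It induces an involution $D$ of $V$ with $Dq=q^{-1}D$. Define
a bilinear form on $V$ by
$$([P],[P']):=\dim_q\Hom^\bullet(DP,P').$$
Let $\CP\subset V$ be the set of classes of self dual indecomposable
projectives.

\begin{prop}\label{prop:form}
\begin{enumerate}
\item
$\CP$ is an $\CA$-basis of $V_\CA$, and
$(p,p')\in\delta_{pp'}+q^{-1}\N[q^{-1}]$ for $p,p'\in\CP$.
\item
The form is contravariant.
\item
On projectives, $D\FK_i=\FK_i^{-1}D$, and $D$ commutes up to
isomorphism with $\FF_\hs$, $\FF_i^{(n)}$ and $\FE_i^{(n)}$. In
particular $D(xv)=\bar xD(v)$ for $x\in U$, $v\in V$.
\end{enumerate}
\end{prop}

(1) The functor $T(\nu)\otimes_{R(\nu)}-$ is full on projectives and
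commutes with $D$. By Theorem \ref{thm:half}(1), the nonzero images
of the self dual indecomposables satisfy the stated estimate. So
they are indecomposable, and no two are isomorphic up to shift. The
module $T(\nu)$ is a sum of their shifts, so there are no others.

(2) The form is symmetric because $D$ is a duality. Distinct $\nu$
are orthogonal, which gives the condition on $K_i$. Induction along
a homomorphism compatible with the anti-involutions commutes with
$D$. Thus $D\FF_j\cong\FF_jD$ for all $j\in\hI$, and
$\Hom^\bullet(D\FF_iP,P')\cong\Hom^\bullet(DP,q\FK_i^{-1}\FE_iP')$.

(3) The claim for $\FK_i$ is clear, and that for $\FF_j$ has just
been seen. Take right adjoints in $\FF_i\cong D\FF_iD$. By
Proposition \ref{prop:adjoint} we get
$q\FK_i^{-1}\FE_i\cong D(q^{-1}\FK_i\FE_i)D$, that is,
$\FE_i\cong D\FE_iD$. A functor on projectives extends uniquely to a
right exact functor, so the divided powers follow from Lemma
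\ref{lem:cancel}(1).

\begin{lem}\label{lem:norm}
Let $0\ne v\in V$. Then $(v,v)\ne0$. If moreover $v\in V_\CA$,
$Dv=v$ and $(v,v)\in1+q^{-1}\Z[q^{-1}]$, then $v\in\pm\CP$.
\end{lem}

We argue as in \cite[14.2]{Lu93}. Write $v=\sum_{p\in\CP}f_pp$ and
expand the $f_p$ in $\Q((q^{-1}))$. Let $q^d$ be the highest power
occurring, and let $\gamma_p$ be its coefficient in $f_p$. By
Proposition \ref{prop:form}(1), the leading term of $(v,v)$ is
$q^{2d}\sum_p\gamma_p^2\ne0$. Under the further hypotheses, $d=0$
and $\sum_p\gamma_p^2=1$. The $f_p$ then lie in $\Z[q^{-1}]$ and are
bar-invariant, so $f_p=\gamma_p\in\Z$.

\section{Categorification of tensor products}\label{sec:rep}

\subsection{The functor $\FF_\hs$}

\begin{prop}\label{prop:frame}
On the categories $\FM_\nu$ with $\nu_\hs=0$, the functor $\FF_\hs$
is fully faithful, and
$$\FK_i\FF_\hs=q^{\omega^s_i}\FF_\hs\FK_i,\qquad\FE_i\FF_\hs\cong\FF_\hs\FE_i.$$
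\end{prop}

Let $L$ be the $R(\hs)$-module $\C[z]/(z)$. The element $y_s$ acts
on $M\circ R(\hs)$ as $z$, and the quotient $M\circ L$ is already
killed by all the $e(i*)$ and $y_r$. So $\FF_\hs M=M\circ L$. By
Lemma \ref{lem:mackey}(1), the unit $M\to\Res_\hs\FF_\hs M$ is an
isomorphism, and $\FF_\hs$ is fully faithful. The same lemma gives
$\Res_i\FF_\hs\cong q^{-\omega^s_i}\FF_\hs\Res_i$. Both formulas now
follow from $\lambda_i(\nu+\hs)=\lambda_i(\nu)+\omega^s_i$.

\subsection{The subcategories $\FQ^s$ of $\FM$}

\subsubsection{}

Call a word \emph{ordered of level $s$} if deleting its letters in
$I$ leaves $\hat1\,\hat2\cdots\hs$. To such a word
$w=w_1\cdots w_n$, with sum $\nu$, we attach the projective
$$P_w:=T(\nu)e(w)=\FF_{w_n}\cdots\FF_{w_1}\C.$$
Let $\FQ^s$ be the category of finite direct sums of shifts of
summands of the $P_w$ of level $s$.

In parallel, define $F_\hs:\Lambda^{s-1}\to\Lambda^s$ by
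$F_\hs u=u\otimes\eta_s$, and put
$$v_w:=F_{w_n}\cdots F_{w_1}1\in\Lambda^s.$$
By \eqref{eq:tri} and induction on $s$, these vectors span
$\Lambda^s$.

\begin{prop}\label{prop:iota}
The rule $v_w\mapsto[P_w]$ defines an injective homomorphism of
$U$-modules $\iota:\Lambda^s\to V$ preserving the contravariant
forms.
\end{prop}

We have $K_iv_w=q^{\lambda_i(\nu)}v_w$. We can express $E_iv_w$
through shorter ordered words by using the commutators of $E_i$ with
the $F_j$, $j\in I$, together with $E_iF_{\hat r}=F_{\hat r}E_i$ and
$E_i1=0$. By Theorem \ref{thm:kef} and Proposition \ref{prop:frame},
the same formulas hold for $K_i[P_w]$ and $E_i[P_w]$.

We show that $(v_w,v_{w'})=([P_w],[P_{w'}])$ for words of the same
level $s$, by induction on their total length. If one of the words
ends in some $i\in I$, contravariance and the formulas above reduce
both sides in the same way to shorter words. If both words are
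empty, both sides are $1$. Otherwise both words end in $\hs$.
Deleting this letter changes neither side, because
$(\eta_s,\eta_s)=1$ and $\FF_\hs$ is fully faithful and commutes
with $D$.

If $\sum_wf_wv_w=0$, then $\sum_wf_w[P_w]$ has norm zero, and so
vanishes by Lemma \ref{lem:norm}. Thus $\iota$ is well defined and
preserves the forms. It is injective because the form on $\Lambda^s$
is nondegenerate. It commutes with $F_i$ by definition, and with
$K_i,E_i$ by the first paragraph.

\subsection{Main theorems}

\begin{thm}\label{thm:basis}
The map $\iota$ sends $\CB^s$ bijectively onto the set of classes of
self dual indecomposables in $\FQ^s$. Consequently $\FQ^s$ is stable
under $\FK_i^{\pm1},\FE_i^{(n)},\FF_i^{(n)}$ and $D$, and $\iota$ is
an isomorphism of $U$-modules
$$\Lambda^s\cong\bG(\FQ^s)\otimes_\CA\Q(q).$$
It preserves the contravariant forms, and it carries $\Psi$ to $D$
and $u\mapsto u\otimes\eta_s$ to $\FF_\hs$.
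\end{thm}

We first prove $\iota(\CB^s)\subset\CP$ by induction on $s$. This is
clear for $s=0$. Let $b\in\CB^{s-1}$ and $c\in\bB_s$. By induction
$\iota(b)=[P]$ with $P$ self dual. By Theorem \ref{thm:half}(2), $c$
is the class of a projective $P'$. So
\begin{equation}\label{eq:effective}
  \iota\big(c(b\otimes\eta_s)\big)=c\,[\FF_\hs P]=[\FF_{P'}\FF_\hs P]
  \ \in\ \sum_{p\in\CP}\N[q,q^{-1}]\,p.
\end{equation}
This vector is fixed by $D$, by Proposition \ref{prop:form}(3).

Inverting the unitriangular system \eqref{eq:tri} expresses
$b\diamond c$ through the vectors $c'(b'\otimes\eta_s)$, with
bar-invariant coefficients in $\CA$. Hence $\iota(b\diamond c)$ lies
in $V_\CA$ and is fixed by $D$. By \eqref{eq:ortho} and Lemma
\ref{lem:norm},
$$\iota(b\diamond c)=\epsilon_{b,c}\,p_{b,c},\qquad
  \epsilon_{b,c}=\pm1,\quad p_{b,c}\in\CP.$$
The $p_{b,c}$ are distinct, as $\iota$ is injective. By
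\eqref{eq:tri}, the coefficient of $p_{b,c}$ in \eqref{eq:effective}
is therefore $\epsilon_{b,c}$. So $\epsilon_{b,c}=1$, which
completes the induction.

The subset $\iota(\CB^s)$ of the basis $\CP$ has the same span as
the classes $[P_w]$ of level $s$. It thus consists exactly of those
$p\in\CP$ that occur in some such $[P_w]$. This is the first
assertion. It shows that a projective lies in $\FQ^s$ if and only if
its class lies in the submodule $\iota(\Lambda^s)$, which gives the
stability and the isomorphism. The antilinear maps $\Psi$ and $D$
correspond because both fix the basis. The other assertions are
contained in Proposition \ref{prop:iota}.

\begin{cor}\label{cor:positive}
For $b,b'\in\CB^s$ we have
$(b,b')\in\delta_{bb'}+q^{-1}\N[q^{-1}]$. The matrices of
$K_i^{\pm1},E_i^{(n)},F_i^{(n)}$ in the basis $\CB^s$ have entries
in $\N[q,q^{-1}]$.
\end{cor}

The first claim is Proposition \ref{prop:form}(1). The matrix
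entries are graded multiplicities of indecomposable summands.

\subsection{Examples}

Let $I=\{i\}$, so that $U$ is quantum $sl_2$.

\subsubsection{One factor}

Let $\omega^1=d\cdot i$ and $M=P_{\hat1}=\C$. For $L=\C[z]$ the map
$r$ has rank one on each of the words $i\hat1$ and $\hat1i$. It is
the identity on the first and multiplication by $\pm z^d$ on the
second. So $\FF_iM=\C[z]/(z^d)$. In \ref{proof:67} we have
$Z=\C[z]$, and the two submodules are $\C[z]$ and $z^d\C[z]$.

\subsubsection{Two factors}

Let $\omega^1=\omega^2=i$. In weight zero the nonzero $P_w$ of level
$2$ correspond to
$$v_{\hat1i\hat2}=F_i\eta_1\otimes\eta_2,\qquad
  v_{\hat1\hat2i}=\eta_1\otimes F_i\eta_2+q^{-1}F_i\eta_1\otimes\eta_2.$$
These vectors have norms $1$ and $1+q^{-2}$, and their product is
$q^{-1}$. Both projectives are indecomposable, and the endomorphism
algebra of their sum has dimension $5$.

\subsection{Abelian categorification}\label{sec:abel}

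\subsubsection{}

Let $\nu$ run over $\N[I]+\hat1+\dots+\hat t$. Let $e\in T(\nu)$ be
the sum of the $e(w)$ over the ordered words, and put
$\FA_\nu=eT(\nu)e$. We define $\CC$ to be the direct sum over these
$\nu$ of the categories of finite-dimensional $\FA_\nu$-modules.

As for any idempotent in a finite-dimensional algebra, the functor
$M\mapsto eM$ identifies $\CC$ with the quotient of
$\bigoplus_\nu\FM_\nu$ by the Serre subcategory of modules with
$eM=0$. It restricts to an equivalence from $\FQ^t$ to the category
of projectives in $\CC$, and we transport $D$ along this
equivalence.

\begin{thm}\label{thm:final}
\begin{enumerate}
\item
The Grothendieck group $\bG(\CC)$ is a free $\CA$-module.
\item
The functors $\FK_i^{\pm1},\FE_i^{(n)},\FF_i^{(n)}$ induce exact
endofunctors of $\CC$ preserving projectives.
\item
They satisfy Theorem \ref{thm:kef} and Proposition
\ref{prop:adjoint}. In particular $\bG(\CC)\otimes_\CA\Q(q)$ is a
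$U$-module.
\item
There is an isomorphism of $U$-modules
$$\bG(\CC)\otimes_\CA\Q(q)\cong\Lambda(\omega^1)\otimes\dots\otimes\Lambda(\omega^t)$$
taking the self dual indecomposable projectives onto the canonical
basis. Every indecomposable projective is a shift of exactly one of
them. On classes of projectives, $\Psi$ is given by $D$ and the
contravariant form by $\dim_q\Hom^\bullet(D-,-)$.
\end{enumerate}
\end{thm}

(1) The simple modules up to shift give a basis.

(2), (3) The condition $eM=0$ says that no word of $M$ is ordered.
The words of $\FE_iM$ and $\FF_iM$ arise from those of $M$ by
deleting or inserting the letter $i$, and this does not affect being
ordered. So $\FE_i$ and $\FF_i$ preserve the Serre subcategory.
So do their divided powers, and $\FK_i^{\pm1}$. Being exact, all
these functors descend to $\CC$, together with their isomorphisms
and adjunctions. They preserve projectives because their right
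adjoints are exact.

(4) The map $[P]\mapsto[eP]$ is a homomorphism of $U$-modules
$$\bG(\FQ^t)\otimes_\CA\Q(q)\to\bG(\CC)\otimes_\CA\Q(q).$$
Use as bases the self dual indecomposables $P$ and the simple heads
of the $eP$. For each $\nu$ the map then has the finite square
matrix $(\dim_q\Hom^\bullet(P,P'))$. By Proposition
\ref{prop:form}(1) this matrix is the identity modulo $q^{-1}$, so
it is invertible over $\Q(q)$. Theorem \ref{thm:basis} completes the
proof.

\begin{rem}
By Morita theory, $\FA_\nu$ may be replaced by the opposite of the
endomorphism algebra of the sum of its self dual indecomposable
projectives. By Proposition \ref{prop:form}(1), this algebra is
finite-dimensional and $\N$-graded, and its degree zero part is a
product of copies of $\C$. By (2), the functors are given by
bimodules projective on both sides. This is the form in which the
result is stated in \cite[3.5]{Zh08}.
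\end{rem}

\begin{thebibliography}{KKK18}

\bibitem[BW16]{BW16}
H. Bao and W. Wang, \emph{Canonical bases in tensor products
revisited}, Amer. J. Math. 138 (2016), 1731--1738.

\bibitem[FH26]{FH26}
J. Fang and X. He, \emph{Thickening realization and positivity
properties of canonical bases}, arXiv:2609.06676.

\bibitem[FL23]{FL23}
J. Fang and Y. Lan, \emph{Lusztig sheaves and tensor products of
integrable highest weight modules}, arXiv:2310.18682.

\bibitem[FL25]{FL25}
J. Fang and Y. Lan, \emph{Canonical bases of tensor products of
integrable highest weight modules arising from framed
constructions}, arXiv:2504.14199.

\bibitem[FLX23]{FLX23}
J. Fang, Y. Lan and J. Xiao, \emph{Lusztig sheaves and integrable
highest weight modules}, arXiv:2307.16131.

\bibitem[KK12]{KK12}
S.-J. Kang and M. Kashiwara, \emph{Categorification of highest
weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math.
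190 (2012), 699--742.

\bibitem[KKK18]{KKK18}
S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke
algebras and R-matrices of quantum affine algebras}, Invent. Math.
211 (2018), 591--685.

\bibitem[Ka12]{Ka12}
M. Kashiwara, \emph{Biadjointness in cyclotomic
Khovanov-Lauda-Rouquier algebras}, Publ. Res. Inst. Math. Sci. 48
(2012), 501--524.

\bibitem[KL09]{KL09}
M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory 13 (2009),
309--347.

\bibitem[KL11]{KL11}
M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups II}, Trans. Amer. Math. Soc. 363
(2011), 2685--2700.

\bibitem[LV11]{LV11}
A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum
groups}, Adv. Math. 228 (2011), 803--861.

\bibitem[Li14]{Li14}
Y. Li, \emph{Tensor product varieties, perverse sheaves, and
stability conditions}, Selecta Math. 20 (2014), 359--401.

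\bibitem[Lu93]{Lu93}
G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110,
Birkh\"auser, 1993.

\bibitem[Mu25]{Mu25}
H. Murata, \emph{A diagrammatic approach to reflection functors},
arXiv:2506.17070.

\bibitem[Ro08]{Ro08}
R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem[Ro12]{Ro12}
R. Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras},
Algebra Colloq. 19 (2012), 359--410.

\bibitem[VV11]{VV11}
M. Varagnolo and E. Vasserot, \emph{Canonical bases and
KLR-algebras}, J. Reine Angew. Math. 659 (2011), 67--100.

\bibitem[Ve20]{Ve20}
L. Vera, \emph{Categorification of the adjoint action of quantum
groups}, arXiv:2001.11551.

\bibitem[We15]{We15}
B. Webster, \emph{Canonical bases and higher representation theory},
Compos. Math. 151 (2015), 121--166.

\bibitem[We17]{We17}
B. Webster, \emph{Knot invariants and higher representation theory},
Mem. Amer. Math. Soc. 250 (2017), no. 1191.

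\bibitem[Yo22]{Yo22}
Y. Yonezawa, \emph{Khovanov-Lauda-Rouquier subalgebras and redotted
Webster algebras}, arXiv:2203.15964.

\bibitem[Zh08]{Zh08}
H. Zheng, \emph{Categorification of integrable representations of
quantum groups}, preprint (2008); Acta Math. Sin. (Engl. Ser.) 30
(2014), 899--932.

\end{thebibliography}

\end{document}
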